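\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\uL{\underline L}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cK{\mathcal K}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cW{\mathcal W}\def\cX{\mathcal X}
\def\fg{\mathfrak g}
\def\be{\mathbf e}

\title{Global solutions of 2-D membrane-type wave equations\\ in exterior domains with non-decaying boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For 2-D quasilinear wave equations with null conditions outside a star-shaped obstacle, small global solutions are known to exist when the obstacle is at rest and the boundary values vanish. We allow the obstacle to vibrate and the Dirichlet data to oscillate forever. Both are small, but no decay, periodicity or integrability in time is assumed. Under a double null condition we prove that the solution is global, uniformly bounded and outgoing. The condition holds for the relativistic membrane equation in every codimension, so this solves the exterior timelike Plateau problem for all small motions of a star-shaped wire. We also show that the solution forgets its past at the rate $1/\ln t$, which is optimal in this class. In particular, periodic boundary data generate a periodic radiating solution which attracts the solutions with small compactly supported initial data.

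\medskip
\noindent\textbf{Keywords.} Quasilinear wave equation, exterior domain, moving obstacle, timelike minimal surface, limiting amplitude principle, weighted energy estimate
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

Let $(r,\theta)$ be polar coordinates in $\R^2$ and let $\varrho(\theta)>0$ be smooth. We study the initial boundary value problem
\begin{equation}\label{IBVP}
\left\{
\begin{aligned}
&\Box u=h^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u, && t\ge0,\quad x\in\cK(t)=\{r>\varrho(\theta)+\eta(t,\theta)\},\\
&u=\phi(t,\theta), && t\ge0,\quad x\in\p\cK(t),\\
&(u,\p_tu)(0,x)=(u_0,u_1)(x), && x\in\cK(0).
\end{aligned}
\right.
\end{equation}
Here $u$ takes values in $\R^m$, $\Box=\p_t^2-\Delta$, $\p=(\p_t,\p_{x_1},\p_{x_2})$, and repeated indices are summed. The scalar functions $h^{\alpha\beta}(\xi)=h^{\beta\alpha}(\xi)=O(|\xi|^2)$ are smooth near $\xi=0$. The data $\eta,\phi,u_0,u_1$ are smooth and satisfy the compatibility conditions of all orders, and $u_0,u_1$ vanish for $r\ge M_0$.

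Put $\omega=(-1,\cos\theta,\sin\theta)$ and $H(\xi,\theta)=h^{\alpha\beta}(\xi)\omega_\alpha\omega_\beta$. We assume the \emph{double null condition}: as $\lambda\to0$ in $\R^m$, uniformly in $\theta$,
\begin{equation}\label{null}
H(\lambda\otimes\omega,\theta)=O(|\lambda|^4),\qquad (\nabla_\xi H)(\lambda\otimes\omega,\theta)=O(|\lambda|^2).
\end{equation}

The main example is the equation of a relativistic membrane,
\begin{equation}\label{membrane}
\mathbf g^{\alpha\beta}\p^2_{\alpha\beta}u=0,\qquad \mathbf g_{\alpha\beta}=\mathbf m_{\alpha\beta}+\p_\alpha u\cdot\p_\beta u,\qquad \mathbf m=\operatorname{diag}(-1,1,1).
\end{equation}
It says that the graph of $u$ is a timelike minimal submanifold of Minkowski space $\R^{1+(2+m)}$. In this case $(\eta,\phi)$ describes the motion of a closed wire, and \eqref{IBVP} is the timelike Plateau problem for an infinite membrane attached to the wire.

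Write $D=(\p_t+\p_r,\ r^{-1}\p_\theta)$ for the derivatives tangent to outgoing light cones.

\begin{theorem}\label{thm1}
Assume \eqref{null}. There are constants $\ve_0,C>0$, depending only on $\varrho$, $h$ and $M_0$, with the following property. If
\begin{equation}\label{small}
\|(\eta,\phi)\|_{C^{110}([0,\infty)\times\mathbb S^1)}+\|u_0\|_{H^{110}}+\|u_1\|_{H^{109}}\le\ve\le\ve_0,
\end{equation}
then \eqref{IBVP} has a unique global smooth solution, and for all $t\ge0$ and $x\in\cK(t)$,
\begin{equation}\label{bounds}
|u|+r^{1/2}\big(|\p u|+|\p^2u|\big)+r|Du|\le C\ve.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $u$ be as in Theorem \ref{thm1}, with $\ve_0$ sufficiently small, and let $t_1\ge0$.

{\rm(i)} Let $\tilde u$ be a second such solution, whose boundary data $(\tilde\eta,\tilde\phi)$ agree with $(\eta,\phi)$ for $t\ge t_1$. Then
\begin{equation}\label{memory}
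|u-\tilde u|+r^{1/2}|\p(u-\tilde u)|\le\frac{C\ve\ln^2(2+r)}{\ln(2+t-t_1)},\qquad t\ge t_1.
\end{equation}

{\rm(ii)} Suppose that $(\eta,\phi)$ has period $P$ for $t\ge t_1$. Then the first two lines of \eqref{IBVP}, with the periodically extended data, have a $P$-periodic $C^2$ solution $u_\infty$ which satisfies \eqref{bounds}, and \eqref{memory} holds with $\tilde u=u_\infty$. The limit $u_\infty$ depends only on the periodic boundary data. If these are independent of $t$, so is $u_\infty$.
\end{theorem}

\begin{remark}
For \eqref{membrane} one has $h^{\alpha\beta}=\mathbf g^{\alpha\beta}-\mathbf m^{\alpha\beta}=-B_{JK}\p^\alpha u^J\p^\beta u^K$, where $B$ is the inverse of the matrix $(\delta^{JK}+\p^\alpha u^J\p_\alpha u^K)$. Thus $H=-B_{JK}(\omega^\alpha\xi^J_\alpha)(\omega^\beta\xi^K_\beta)$, and \eqref{null} follows from $\omega^\alpha\omega_\alpha=0$. The same computation applies to every Lorentz invariant scalar equation $\p^\alpha\big(\mathcal L'(\p^\beta u\p_\beta u)\p_\alpha u\big)=0$ with $\mathcal L'(0)\ne0$.
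\end{remark}

\begin{remark}
The bound on $Du$ in \eqref{bounds} is a Sommerfeld radiation condition, so Theorem \ref{thm2}(ii) is a nonlinear limiting amplitude principle. The solutions need not decay in time or have bounded energy. Already for $h=0$, time-harmonic data make the energy grow linearly, and the rate $r^{-1/2}$ is attained.
\end{remark}

\begin{remark}
The rate $1/\ln t$ is optimal in our class. Take $h=0$, $\eta=0$, $u_0=u_1=0$, and $\phi=\phi(t)$ equal to $0$ near $t=0$ and to a constant $c\ne0$ for $t\ge1$. Then $u_\infty$ is bounded and harmonic, so $u_\infty\equiv c$. Let $\chi(x)$ vanish near the obstacle and equal $1$ for large $r$, and put $w=\chi u+(1-\chi)\phi$. If $u-c$ were $o(1/\ln t)$ locally in $C^1$, then $\Box w$ would be $o(1/\ln t)$ and supported in a fixed disc. Poisson's formula would give $w(t,0)\to0$, whereas $w(t,0)=c$.
\end{remark}

\begin{remark}
Condition \eqref{null} is stronger than the usual cubic null condition, and it restricts the quartic terms. Such terms are harmless for decaying waves but not for persistent ones. For example, if $u^1=\ve\operatorname{Re}(e^{-it}H_0^{(1)}(r))$, then $\Box u^2=(\p_tu^1)^4$ has no bounded $2\pi$-periodic solution: its mean over $(t,\theta)$ would satisfy $-\Delta\bar u\sim c\,r^{-2}$ with $c>0$. We do not claim that \eqref{null} is necessary, and we do not treat quadratic null forms. The number $110$ has not been optimized.
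\end{remark}

\subsection{Previous results}

In three space dimensions, global existence under the null condition is due to Christodoulou \cite{Ch} and Klainerman \cite{Kl}. It was extended to exterior domains by Keel, Smith and Sogge \cite{KSS} and by Metcalfe and Sogge \cite{MS}. The situation for small data in two dimensions is summarized below.

\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|}
\hline
Domain & Boundary data & Global existence\\
\hline
$\R^2$ & none & \cite{Al,Li,AAI}\\
\hline
fixed obstacle & zero & \cite{Ku1,HYY}\\
\hline
vibrating obstacle & non-decaying & Theorem \ref{thm1}, under \eqref{null}\\
\hline
\end{tabular}
\end{center}

$\bullet$ For the 2-D Cauchy problem, Alinhac \cite{Al} proved global existence under the quadratic and cubic null conditions. Small solutions of \eqref{membrane} were constructed by Lindblad \cite{Li} and, in any codimension, by Allen, Andersson and Isenberg \cite{AAI}. See also Brendle \cite{Br} for higher dimensions.

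$\bullet$ For 2-D exterior domains, the closest works are those of Kubo \cite{Ku1,Ku2} on cubic nonlinearities and of Hou, Yin and Yuan \cite{HYY}, who obtained global solutions for quadratic quasilinear null forms. They concern a fixed obstacle and zero boundary values. Their global arguments rest on decay in $t-r$, which fails for the solutions considered here.

$\bullet$ For linear waves, the limiting amplitude principle outside a star-shaped obstacle goes back to Morawetz \cite{Mo}, and moving obstacles were studied by Cooper and Strauss \cite{CS}. Yang \cite{Ya} treated 3-D null-form equations in time-dependent media.

To our knowledge, global existence for a 2-D quasilinear wave equation in an exterior domain was open both for a permanently moving obstacle and for non-decaying boundary data.

\subsection{Sketches of the proof}

Since nothing decays in time, every estimate must be uniform in $t$ and must gain only from decay in $r$. There are three difficulties.

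The first comes from low frequencies. In $\R^2$, a bounded source supported in a disc can produce a solution of size $\ln t$. Outside a Dirichlet obstacle, however, local solutions decay like $t^{-1}\ln^{-2}t$ \cite{Va}, which is integrable. This integrability was used by Kubo \cite{Ku2} in Duhamel's formula, and by Hou and Yin \cite{HY} to keep higher energies bounded. Here it shows that a bounded localized source has a locally bounded response. For a source of size $r^{-11/5}$, we first subtract its spatial integral, and then combine this fact with the cutoff method of Shibata and Tsutsumi \cite{ST1}. A differential inequality in $r$ shows that the solution is bounded everywhere.

The second is that no energy stays bounded. We use instead spacetime norms with the weight $(t_0-t+10r)^{-1-\delta}$, which is integrable over the whole past of an observation time $t_0$. Differentiating this weight creates a term of the wrong sign for incoming waves. We absorb it with the $r^p$ multiplier of Dafermos and Rodnianski \cite{DR}, taking $p>1$ (see \cite{HM} for a use of such multipliers outside planar obstacles). The range $p>1$ is the reason for \eqref{null}.

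The third is the term $h^{LL}L^2u$, where $L=\p_t+\p_r$ and $h^{LL}=O(\ve^2r^{-1})$. It leaves no room for the loss of derivatives in the pointwise estimates. Good derivatives can be estimated by integrating along incoming rays, as in Katayama and Kubo \cite{KK}. We integrate along perturbed incoming rays, which removes the loss.

All linear estimates also hold with a logarithmic weight. Applied to the difference of two solutions, they give Theorem \ref{thm2}.

Section \ref{s2} collects the tools and reduces the problem to a fixed domain. Sections \ref{s3} and \ref{s4} contain the pointwise estimates with constant coefficients. Section \ref{s5} treats variable coefficients, and Section \ref{s6} proves both theorems.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\cK=\{r>\varrho(\theta)\}$ and $\cK_R=\cK\cap\{r\le R\}$. The dilation $u\mapsto\lambda u(\cdot/\lambda)$ preserves the equation, so we assume $\varrho\ge1$.
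\item $T=\p_t$, $L=\p_t+\p_r$, $\uL=\p_t-\p_r$, $\Omega=\p_\theta$ and $A=r^{-1}\Omega$.
\item $E=(T,L,A)$, $D=(L,A)$ and $\Gamma=(T,L,\Omega)$. The indices $a,b,c$ run over $T,L,A$.
\item $|\Gamma^{\le k}q|=\sum_{|\alpha|\le k}|\Gamma^\alpha q|$, and $DEq$ is the collection of all $E_aE_bq$ with $(a,b)\ne(T,T)$.
\item $\chi=\chi(r)$ is a fixed smooth function, equal to $0$ for $r\le\max\varrho+1$ and to $1$ for large $r$.
\item $\delta=0.01$, $t_+=\max(t,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\item Constants in $\ls$ do not depend on $\ve$, on the final time $T_*$, or on the time at which a function starts to be nonzero.
\end{itemize}

\section{Preliminaries}\label{s2}

\subsection{Some basic lemmas}

The fields $\Gamma$ commute with each other. The fields $T$ and $\Omega$ also commute with $\Box$ and $E$, while $[A,L]=r^{-1}A$. We have
\begin{equation}\label{box}
\Box=2TL-L^2-A^2-r^{-1}(L-T),\qquad r^{1/2}\Box\, r^{-1/2}=L\uL-A^2-\frac1{4r^2}.
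\end{equation}
Moreover, on $\cK$,
\begin{equation}\label{Agood}
|\Gamma^{\le k}E_aE_bq|\ls r^{-1}|\Gamma^{\le k+1}Eq|\qquad\text{if $a=A$ or $b=A$}.
\end{equation}

\begin{lemma}[Vainberg \cite{Va}; see also the proof of {\cite[Lemma 3.2]{Ku2}}]\label{LED}
Let $\Box w=0$ in $[0,\infty)\times\cK$, $w|_{\p\cK}=0$ and $(w,\p_tw)(0)=(0,w_1)$, where $w_1\in L^2$ is supported in $\cK_R$. Then
\[
\|w(t)\|_{L^2(\cK_R)}+\|\p w(t)\|_{L^2(\cK_R)}\le \frac{C_R\|w_1\|_{L^2}}{(1+t)\ln^2(2+t)}.
\]
\end{lemma}

\begin{lemma}\label{ell}
If $d$ is smooth and vanishes on $\p\cK$, then for $k\ge1$ and $R>\max\varrho$,
\[
\|\Gamma^{\le k+1}d(t)\|_{L^2(\cK_R)}\ls\sum_{j\le k}\|ET^jd(t)\|_{L^2(\cK_{R+1})}+\|\Gamma^{\le k-1}\Box d(t)\|_{L^2(\cK_{R+1})}.
\]
\end{lemma}
\begin{proof}
Apply the local elliptic estimate for the Dirichlet problem to $\Delta T^jd=T^{j+2}d-T^j\Box d$. Use induction on the number of spatial derivatives, on a nested family of domains. The term $d$ itself is bounded by Poincar\'e's inequality.
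\end{proof}

\subsection{Weighted norms}

Fix $T_*\in\R$ and let $\cD=(-\infty,T_*]\times\overline\cK$. A function is \emph{admissible} if it is smooth on $\cD$, has compact support in $\cD$, and vanishes on $\p\cK$. We use two choices of weights $\sigma(t,r)$ and $\ell(r)$:
\begin{equation}\label{sigma}
\text{(I)}\quad\sigma=\ell=1;\qquad\qquad\text{(II)}\quad\sigma=10^3+\ln\big(t_++\max(r,1)\big),\quad\ell=\ln(er).
\end{equation}
In both cases $\sigma$ is nondecreasing in $t$ and $r$. For $r\ge1$ and $s,\rho\ge0$ we have
\begin{gather}
\uL\sigma\le0,\qquad|\p_t\sigma|+|\p_r\sigma|\le0.002\,\sigma/r,\label{s:1}\\
\sigma(t,r)\ls\ell(s+r)\,\sigma(t-s,\rho),\label{s:2}\\
\sigma(t,r)\ls\sigma(t-s,\rho)\quad\text{if }s+r\le2\rho.\label{s:3}
\end{gather}
The last two follow from $t_++r\le(t-s)_++s+r$. With $\Lambda=t_0-t+10r$, define
\begin{equation}\label{norms}
|q|^\sigma_{s,k}=\sup_\cD\sigma r^s|\Gamma^{\le k}q|,\qquad
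\|q\|^\sigma_{s,k}=\sup_{t_0\le T_*}\Big(\int_{\cD\cap\{t\le t_0\}}\frac{(\sigma r^s|\Gamma^{\le k}q|)^2}{(\Lambda r)^{1+\delta}}\,dt\,dr\,d\theta\Big)^{1/2}.
\end{equation}
The superscript is omitted when $\sigma=1$. Note that
\begin{equation}\label{mass}
\int_{\cD\cap\{t\le t_0\}}\frac{\ln^4(er)}{(\Lambda r)^{1+\delta}}\,dt\,dr\,d\theta\ls1,\qquad\text{so}\qquad\|q\|^\sigma_{s,0}\ls|q|^\sigma_{s,0}.
\end{equation}

\begin{lemma}\label{moser}
For $k\ge1$ and $|\alpha|\le k$,
\begin{align}
\|pq\|^\sigma_{s+s',k}&\ls|p|_{s,0}\|q\|^\sigma_{s',k}+\|p\|_{s,k}|q|^\sigma_{s',0},\label{prod}\\
\|[\Gamma^\alpha,p]q\|^\sigma_{s+s',0}&\ls|p|_{s,1}\|q\|^\sigma_{s',k-1}+\|p\|_{s,k}|q|^\sigma_{s',0}.\label{comm}
\end{align}
If $B$ is smooth and $|q|_{0,0}$ is small, then $\|B(\theta,q)\|_{0,k}\ls1+\|q\|_{0,k}$. Finally, if $\vartheta=(j+2)/k\le1$ and $s\le(1-\vartheta)s_0+\vartheta(s_1-1-\delta)$, then
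\begin{equation}\label{interp}
|q|^\sigma_{s,j}\ls|q|^\sigma_{s_0,0}+\|q\|^\sigma_{s_1,k}.
\end{equation}
\end{lemma}
\begin{proof}
Consider the boxes $Q=\{t'-1\le t\le t',\ i\le r-\varrho(\theta)\le i+1\}$, where $t'\le T_*$ and $i=0,1,\dots$. In the coordinates $(t,r,\theta)$ they are translates of one Lipschitz domain, and the fields $\Gamma$ have constant coefficients. On each box below $t_0$, the weights $r,\sigma,\Lambda$ vary by bounded factors. The first three assertions follow by summing the Moser product, commutator and composition inequalities \cite[Chapter 13, \S3]{Ta} over the boxes.

Taking $t_0=t'$ in \eqref{norms} gives $\sigma r^{s_1}\|q\|_{H^k(Q)}\ls r^{1+\delta}\|q\|^\sigma_{s_1,k}$. Hence \eqref{interp} follows from
\[
\|q\|_{W^{j,\infty}(Q)}\ls\|q\|_{H^{j+2}(Q)}\ls\|q\|_{L^2(Q)}^{1-\vartheta}\|q\|_{H^k(Q)}^\vartheta.\qedhere
\]
\end{proof}

\subsection{Null structure and reduction to a fixed domain}

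\begin{lemma}\label{frame}
There are smooth scalar functions $h^{ab}=h^{ba}$ and $h^a$ of $(\theta,Eu)$, all of size $O(|Eu|^2)$, such that
\[
h^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u=h^{ab}E_aE_bu+r^{-1}h^aE_au.
\]
Under \eqref{null}, there is a quadratic form $B$ with smooth coefficients such that
\begin{equation}\label{hTT}
h^{TT}=B(\theta,Eu)[V,V],\qquad V=(Du,\ Tu\otimes Tu).
\end{equation}
\end{lemma}
\begin{proof}
We have $\p=-\omega T+(0,\cos\theta,\sin\theta)L+(0,-\sin\theta,\cos\theta)A$. Of the three fields, only $A$ differentiates these coefficients, and it produces a factor $r^{-1}$. This proves the first assertion, with $h^{TT}=H(\p u,\theta)$.

Next, $\p u=-Tu\otimes\omega+\xi'$, where $\xi'$ is linear in $Du$. Expand $H$ to second order in $\xi'$. By \eqref{null}, the three terms are smooth multiples of monomials of the types $(Tu)^4$, $(Tu)^2Du$ and $(Du)^2$.
\end{proof}

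Let $\zeta(r)$ be a cutoff with compact support, equal to $1$ for $r\le\max\varrho+1$. Put
\[
\Phi(t,r,\theta)=(t,\ r+\zeta(r)\eta(t,\theta),\ \theta),\qquad v=u\circ\Phi-\zeta\phi.
\]
For small $\ve$, the function $v$ is defined on $[0,\infty)\times\overline\cK$, vanishes on $\p\cK$, and solves
\begin{equation}\label{red}
\Box v=\big(h^{ab}(\theta,Ev)+k^{ab}(t,x,Ev)\big)E_aE_bv+r^{-1}h^a(\theta,Ev)E_av+k(t,x,Ev).
\end{equation}
The coefficients $k^{ab}=k^{ba}$ are scalar. Both $k^{ab}$ and $k$ are smooth functions of $x$, $Ev$ and the $2$-jet of $(\eta,\phi)$ at $(t,\theta)$. They vanish when this jet vanishes, and also for large $r$.

We use the standard local theory of the Dirichlet problem for equations with scalar principal part (see \cite{ST2} and \cite[\S9]{KSS}). Under \eqref{small} there is a unique smooth solution on $[0,1]$, with $C^{104}$ norm $\ls\ve$. It has compact support on bounded time intervals. It continues as long as $|\p v|$ stays small and its $C^{20}$ norm stays bounded.

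Now multiply $v$, $k^{ab}$ and $k$ by a cutoff in time which equals $0$ for $t\le1/2$ and $1$ for $t\ge1$. The error in \eqref{red} is a known function of $(t,x)$, supported in $1/2\le t\le1$, with $C^{102}$ norm $\ls\ve$. We add it to $k$. It therefore suffices to solve \eqref{red} with $v|_{\p\cK}=0$ and $v=0$ for $t\le0$, where for some fixed $R_0$,
\begin{equation}\label{k}
k^{ab}=k=0\quad\text{if }t\le0\text{ or }r\ge R_0,\qquad\|(k^{ab},k)\|_{C^{102}}\ls\ve.
\end{equation}
The norm is taken with the last variable in a fixed neighborhood of $0$. Nothing has been changed for $t\ge1$.

\section{Pointwise estimates of the Cauchy problem}\label{s3}

Let $G(s,\rho)=(2\pi)^{-1}(s^2-\rho^2)^{-1/2}$ for $s>\rho$, and $G=0$ otherwise. The forward solution of $\Box w=F$ in the plane is
\[
w(t,x)=\int_{\R^2}\int_0^\infty G(s,|x-y|)F(t-s,y)\,ds\,dy.
\]

\begin{lemma}\label{free}
Let $F$ be smooth with compact support in $(-\infty,T_*]\times\R^2$, and suppose that $\sigma|F|\le M\langle x\rangle^{-11/5}$. Put $\bar r=\max(|x|,1)$ and
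\[
\mu(t)=\int_{\R^2}F(t,y)\,dy,\qquad\cW(t,\rho)=\int_0^\infty G(s,\rho)\mu(t-s)\,ds.
\]
Then
\begin{equation}\label{free1}
\sigma|w(t,x)-\cW(t,\bar r)|\ls M\bar r^{-1/5}\ell(\bar r).
\end{equation}
If in addition $w(t,0)=0$ for all $t$, then
\begin{equation}\label{free2}
\sigma|w(t,x)|\ls M\ell(\bar r)^2.
\end{equation}
\end{lemma}
\begin{proof}
For $0<\rho_1\le\rho_2$, let $J(\rho_1,\rho_2)=J(\rho_2,\rho_1)=\operatorname{arcosh}(\rho_2/\rho_1)$. Direct integration gives
\[
2\pi\int_0^\infty|G(s,\rho_1)-G(s,\rho_2)|\,ds=2J-\ln(\rho_2/\rho_1)\le2J.
\]
For $s\ge2\rho_2$ the integrand is $\ls(\rho_2^2-\rho_1^2)s^{-3}$, and $1-\rho_1^2/\rho_2^2=\tanh^2J\le J$. Hence, for $\rho\ge1$ and $\rho'>0$,
\begin{equation}\label{kernel}
\int_0^\infty|G(s,\rho')-G(s,\rho)|\,\ell(s+\rho)\,ds\ls J(\rho',\rho)\,\ell(\rho+\rho').
\end{equation}
By \eqref{s:2} and \eqref{kernel}, the left side of \eqref{free1} is at most a constant times
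\[
M\int_{\R^2}J(|x-y|,\bar r)\,\ell(\bar r+|y|)\langle y\rangle^{-11/5}dy.
\]
For $|y|\le2\bar r$, the inequalities $\operatorname{arcosh}z\le\sqrt{2(z-1)}$ and $\big||x-y|-\bar r\big|\le1+|y|$ give
\[
J\ls\langle y\rangle^{1/2}\big(|x-y|^{-1/2}+\bar r^{-1/2}\big).
\]
For $|y|\ge2\bar r$ we have $J\le\ln(4|y|/\bar r)$. Each region contributes $O(M\bar r^{-1/5}\ell(\bar r))$, which proves \eqref{free1}.

Suppose now that $w(t,0)=0$. By \eqref{free1} and the definition of $\mu$,
\begin{equation}\label{W1}
\sigma(t,1)\big(|\cW(t,1)|+|\mu(t)|\big)\ls M\qquad\text{for all }t\le T_*.
\end{equation}
It remains to bound $\cW(t,\rho)$ for $\rho>1$. In case (II), \eqref{s:2}, \eqref{kernel} with $\rho'=1$, and \eqref{W1} give $\sigma(t,\rho)|\cW(t,\rho)|\ls M\ell(\rho)^2$.

In case (I) we must avoid any logarithm. Set
\[
z(t,\rho)=\int_0^\infty\frac{\mu(t-s)}{\max(s,\rho)}\,ds,\qquad\text{so that}\qquad\p_\rho z=-\frac1{\rho^2}\int_0^\rho\mu(t-s)\,ds.
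\]
By scaling, the $L^1(ds)$ norm of $2\pi G(s,\rho)-1/\max(s,\rho)$ is a finite constant. Thus $z=2\pi\cW+O(M)$, and in particular $z(\cdot,1)=O(M)$. Averaging this bound in time gives
\[
O(M)=\frac1\rho\int_0^\rho z(t-s,1)\,ds=\int_0^\infty K_\rho(s)\mu(t-s)\,ds,\qquad K_\rho(s)=\frac1\rho\int_{(s-\rho)_+}^s\frac{ds'}{\max(s',1)}.
\]
For $s\le\rho$ we have $|K_\rho-\rho^{-1}\ln\rho|\le\rho^{-1}(1+\ln(\rho/s))$. For $\rho<s\le2\rho$ we have $0\le K_\rho\le\rho^{-1}\ln\frac s{s-\rho}$. For $s\ge2\rho$ we have $K_\rho=s^{-1}+O(\rho s^{-2})$. Therefore
\[
\int_0^\infty\Big|K_\rho(s)-\frac{\ln\rho}\rho\mathbf 1_{[0,\rho]}(s)-\frac1{\max(s,\rho)}\Big|\,ds\ls1.
\]
It follows that $z-\rho\ln\rho\,\p_\rho z=O(M)$, that is,
\[
\Big|\p_\rho\Big(\frac z{\ln\rho}\Big)\Big|\ls\frac M{\rho\ln^2\rho}.
\]
Since $\mu$ has compact support, $z\to0$ as $\rho\to\infty$. Integrating from $\rho$ to $\infty$ gives $|z|\ls M$, and \eqref{free2} follows.
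\end{proof}

\section{Pointwise estimates in the exterior domain}\label{s4}

\begin{lemma}\label{ext}
Let $d$ be admissible and put $M=|\Box d|^\sigma_{11/5,7}$. Then
\begin{equation}\label{ext1}
\sigma\big(|\Gamma^{\le2}d|+r^{1/2}|\Gamma^{\le2}Ed|+r|\Gamma^{\le2}Dd|\big)\ls M\ell^2,\qquad\sigma|\Omega d|\ls Mr^{-1/5}\ell.
\end{equation}
\end{lemma}
\begin{proof}
Write $F=\Box d$. On $r\ge1$, derivatives of order at most $k$ in $\Gamma$ and in $(\p,\Omega)$ control each other.

\emph{Step 1. Bounded regions.} Fix $\varphi\in C_0^\infty(\R^2)$ with $\int\varphi=1$, and put
\[
\mu_1(t)=\int\chi F\,dx,\qquad F_1=\chi F-\mu_1(t)\varphi(x).
\]
Let $w$ be the forward solution of $\Box w=F_1$ in the plane. Every $\p^\alpha F_1$ has zero spatial integral. Hence \eqref{free1} gives $\sigma|\p^\alpha w|\ls M$ for $|\alpha|\le7$.

The function $d_1=d-\chi w$ is admissible, and
\[
\Box d_1=(1-\chi^2)F+\chi\mu_1\varphi+[\Delta,\chi]w.
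\]
This source is supported in a fixed disc. Its time derivatives of order at most $6$ are $O(M/\sigma(t,1))$. By Duhamel's formula and Lemma \ref{LED}, for $j\le6$ and any fixed $R$,
\[
\|ET^jd_1(t)\|_{L^2(\cK_R)}\ls\int_0^\infty\frac{M\,ds}{\sigma(t-s,1)(1+s)\ln^2(2+s)}\ls\frac M{\sigma(t,1)}.
\]
In case (II), the last inequality follows by splitting the integral at $s=t_+/2$. The same bound then holds for $d$. Lemma \ref{ell} and Sobolev embedding give
\begin{equation}\label{loc}
\sigma|\Gamma^{\le5}d|\ls M\qquad\text{for }r\le R.
\end{equation}

\emph{Step 2. The solution itself.} In the plane we have $\Box(\chi d)=F_2:=\chi F-[\Delta,\chi]d$. By \eqref{loc}, $|F_2|^\sigma_{11/5,4}\ls M$. Let $Y=\p^\alpha\Omega^j$ have order at most $4$. It commutes with $\Box$, and $Y(\chi d)$ vanishes at $x=0$. Thus \eqref{free2} gives
\begin{equation}\label{Yd}
\sigma|Y(\chi d)|\ls M\ell^2.
\end{equation}
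Since $\int\Omega F_2\,dx=0$, the bound for $\Omega d$ follows from \eqref{free1} and \eqref{loc}.

\emph{Step 3. Derivatives.} Let $Y$ have order at most $2$, and put $U=Y(\chi d)$ and $\psi=r^{1/2}U$. By \eqref{box} and \eqref{Yd},
\[
L\uL\psi=r^{1/2}YF_2+r^{-2}\big(\Omega^2+\tfrac14\big)\psi=O\big(Mr^{-3/2}\ell^2/\sigma\big).
\]
Integrate backward in time along the incoming ray $(t+r-\rho,\rho,\theta)$, $\rho\ge r$, which leaves the support of $\psi$. By \eqref{s:3}, $\sigma|L\psi|\ls Mr^{-1/2}\ell^2$. Next integrate along the outgoing ray $(t-r+\rho,\rho,\theta)$, $1\le\rho\le r$, on which $\psi$ vanishes near $\rho=1$. By \eqref{s:2}, $\sigma|\uL\psi|\ls M\ell$. Since
\[
LU=r^{-1/2}L\psi-\frac U{2r},\qquad TU=\tfrac12r^{-1/2}(L+\uL)\psi,
\]
we obtain $\sigma(r|LU|+r^{1/2}|TU|)\ls M\ell^2$.

Each $\Gamma^\alpha$ with $|\alpha|\le2$ is a combination of such operators $Y$, with coefficients depending only on $\theta$. These coefficients commute with $L$ and $T$. Finally, $|\Gamma^{\le2}Ad|\ls r^{-1}|\Gamma^{\le3}d|$. Together with \eqref{loc} and \eqref{Yd}, this proves \eqref{ext1}.
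\end{proof}

\section{Energy estimates and the linear problem with variable coefficients}\label{s5}

Throughout this section $\gamma\in\{0.08,0.1\}$ and $N\in\{100,101\}$. We consider
\begin{equation}\label{lin}
\cP d:=\Box d-g^{ab}E_aE_bd=p^aE_ad+f,
\end{equation}
where $g^{ab}=g^{ba}$ are smooth scalar functions and $p^a$ are smooth matrices. We assume
\begin{equation}\label{H1}
|g^{ab}|_{1,1}+\|g^{ab}\|_{1,N}+|Lg^{ab}|_{3/2+\gamma,0}+|Lg^{TT}|_{2+2\gamma,0}\le\nu
\end{equation}
for all $a,b$, and
\begin{equation}\label{H2}
|q|_{3/2+4\gamma+\delta,1}+\|q\|_{3/2+\gamma+\delta,N}\le\nu\qquad\text{for }q=g^{TT},\ p^T,\ r^{-1/2}p^L,\ r^{-1/2}p^A.
\end{equation}

\begin{proposition}\label{main}
There is $\nu_0>0$ with the following property. Assume \eqref{H1} and \eqref{H2} with $\nu\le\nu_0$, let $d$ be an admissible solution of \eqref{lin}, and put $K=|f|^\sigma_{2+4\gamma,1}+\|f\|^\sigma_{2+\gamma,N}$. Then \eqref{ext1} holds with $K$ in place of $M$, and
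\begin{equation}\label{main1}
|DEd|^\sigma_{1+4\gamma,0}+\|Ed\|^\sigma_{1/2,N}+\|Dd\|^\sigma_{1-\delta,N}+\|DEd\|^\sigma_{1+\gamma,N-1}\ls K.
\end{equation}
\end{proposition}

\subsection{The weighted energy estimate}

\begin{lemma}\label{mult}
Assume \eqref{H1} and \eqref{H2} with $\nu$ small. Then every admissible $U$ satisfies
\[
\|EU\|^\sigma_{1/2,0}+\|DU\|^\sigma_{1+\gamma,0}\ls\|\cP U\|^\sigma_{2+\gamma,0}+\|U\|^\sigma_{\gamma,0}.
\]
\end{lemma}
\begin{proof}
Fix $t_0\le T_*$ and put
\[
\psi=r^{1/2}U,\qquad\kappa=\tfrac12+\gamma,\qquad W=\sigma^2\Lambda^{-1-\delta}r^{-\delta},\qquad\be=r^\kappa|D\psi|+|T\psi|.
\]
Define the symmetric coefficients $\fg^{ab}$ by $\fg^{ab}E_aE_b=2TL-L^2-A^2-g^{ab}E_aE_b$. Since $L\uL=2TL-L^2$, \eqref{box} and \eqref{H1} give
\begin{equation}\label{S}
\fg^{ab}E_aE_b\psi=S,\qquad r^{1+\kappa}|S|\ls r^{2+\gamma}|\cP U|+r^\gamma|U|+\nu\be.
\end{equation}
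We use the multiplier
\[
X=X_+L+X_-\uL,\qquad X_+=r^{2\kappa}W,\qquad X_-=c_0W,
\]
where $c_0\in(0,1)$ is a small constant. Its components in the frame $E$ are $X^T=2X_-$, $X^L=X_+-X_-$ and $X^A=0$. Note that $|X\psi|\ls Wr^\kappa\be$ and $|EX_\pm|\ls X_\pm/r$. The Leibniz rule gives
\begin{equation}\label{id}
S\cdot X\psi=E_cJ^c[\fg]+\mathcal B[\fg],
\end{equation}
where
\begin{align*}
J^c[\fg]&=\fg^{cb}E_b\psi\cdot X\psi-\tfrac12X^c\fg^{ab}E_a\psi\cdot E_b\psi,\\
\mathcal B[\fg]&=\tfrac12E_c(X^c\fg^{ab})E_a\psi\cdot E_b\psi-(E_a\fg^{ab})E_b\psi\cdot X\psi-\fg^{ab}E_b\psi\cdot[E_a,X]\psi.
\end{align*}
Both expressions are linear in $\fg$. We write $\fg=\fg_0-g$.

\emph{The flat bulk term.} Using $[A,L]=r^{-1}A=-[A,\uL]$, we find
\[
\mathcal B[\fg_0]=-\tfrac12(\uL X_+)|L\psi|^2-\tfrac12(LX_-)|\uL\psi|^2+\Big(\frac{X_+-X_-}r-\tfrac12LX_+-\tfrac12\uL X_-\Big)|A\psi|^2.
\]
We have $L\Lambda=9$, $\uL\Lambda=-11$, $\Lambda\ge10r$ and $1.15\le2\kappa-\delta\le1.19$. With \eqref{s:1}, this gives
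\[
-\uL\ln X_+\ge\frac{1.15-1.111}r,\qquad-L\ln X_-\ge\frac{\delta-0.004}r,\qquad L\ln X_+\le\frac{1.2}r.
\]
The coefficient of $|A\psi|^2$ is thus at least $(0.4-Cc_0)X_+/r$. Fixing $c_0$ small, we get
\begin{equation}\label{bulk}
\mathcal B[\fg_0]\gtrsim W\be^2/r.
\end{equation}

\emph{The perturbed bulk term.} We claim that $|\mathcal B[g]|\ls\nu W\be^2/r$, and check its three terms in order.

In the first term, the part $c=T$ is bounded as claimed, because $|T(X^Tg^{ab})|\ls\nu W/r$. The part $c=L$ is bounded by a constant times
\[
Wr^{2\kappa}\big(|Lg^{ab}|+r^{-1}|g^{ab}|\big)|E_a\psi||E_b\psi|.
\]
By \eqref{H1} and \eqref{H2}, the expression in parentheses is $O(\nu r^{-1})$, $O(\nu r^{-1-\kappa})$ or $O(\nu r^{-1-2\kappa})$ when none, one or both of $a,b$ equal $T$. Each index different from $T$ gains a factor $r^{-\kappa}$, since $|D\psi|\le r^{-\kappa}\be$. This gives the claimed bound.

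For the second term we need $|(E_ag^{ab})E_b\psi|\ls\nu r^{-1-\kappa}\be$. If $b\ne T$, this follows from $|Eg|\ls\nu/r$. If $b=T$, it follows from
\[
|Tg^{TT}|+|Lg^{LT}|+|Ag^{AT}|\ls\nu r^{-3/2-\gamma}.
\]

For the third term, $|[E_a,X]\psi|\ls Wr^{\kappa-1}\be$ and $|g^{ab}E_b\psi|\ls\nu\be/r$. Since $\kappa<1$, the claim follows.

\emph{The fluxes.} The fields $E_c$ are divergence free for the measure $dt\,dr\,d\theta$. On $t=t_0$ the flux density is $J^T+J^L$. For $\fg_0$ it equals
\[
\tfrac12\big(X_+|L\psi|^2+X_-|\uL\psi|^2+(X_++X_-)|A\psi|^2\big)\gtrsim W\be^2.
\]
The contribution of $g$ is $O(\nu W\be^2)$, because $|g^{ab}|\le\nu r^{-1}\le\nu r^{-\kappa}$ and $|g^{TT}|\le\nu r^{-2\kappa}$. So this flux is nonnegative.

On the lateral boundary, the outward conormal is $n=-d(r-\varrho(\theta))$. Since $\psi=0$ there, $d\psi=\psi_n\,n$ for some vector $\psi_n$, and the flux density is
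\[
\tfrac12\,\fg(n,n)\,n(X)\,|\psi_n|^2.
\]
This is nonnegative, because $\fg(n,n)<0$ and $n(X)=X_--X_+<0$.

Now integrate \eqref{id} over $\cD\cap\{t\le t_0\}$. We have $|S\cdot X\psi|\ls(W/r)\,\be\,r^{1+\kappa}|S|$. By \eqref{S}, \eqref{bulk} and the Cauchy--Schwarz inequality, for small $\nu$,
\[
\int\frac Wr\be^2\,dt\,dr\,d\theta\ls\int\frac Wr\big(r^{2+\gamma}|\cP U|+r^\gamma|U|\big)^2dt\,dr\,d\theta.
\]
Finally, $W/r=\sigma^2(\Lambda r)^{-1-\delta}$ and $r^{1/2}|EU|+r^{1+\gamma}|DU|\ls\be+r^\gamma|U|$. Taking the supremum over $t_0$ proves the lemma.
\end{proof}

\subsection{Estimates of the source terms}

In the rest of this section, $d$ is as in Proposition \ref{main}. Define
\begin{align*}
\cX&=|Ed|^\sigma_{1/2-\delta,2}+|Dd|^\sigma_{1-\delta,1}+|DEd|^\sigma_{1+4\gamma,0},\\
\cN_k&=\|\Omega d\|^\sigma_{\gamma,0}+\sum_{|\alpha|\le k}\|E\Gamma^\alpha d\|^\sigma_{1/2,0}+\sum_{1\le|\alpha|\le k}\|D\Gamma^\alpha d\|^\sigma_{1+\gamma,0},\\
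\cR&=K+\nu(\cX+\cN_N).
\end{align*}
The quantities $\cX$ and $\cN_k$ are finite, since $d$ has compact support. The last sum omits $\alpha=0$ because $Ld$ decays only like $r^{-1}$. By \eqref{Agood} and \eqref{mass},
\begin{equation}\label{high}
\|Ed\|^\sigma_{1/2,N}+\|Dd\|^\sigma_{1-\delta,N}+\|DEd\|^\sigma_{1+\gamma,N-1}\ls\cX+\cN_N.
\end{equation}

\begin{lemma}\label{source}
We have
\begin{equation}\label{source1}
|\Box d|^\sigma_{2+4\gamma,0}+\|\Box d\|^\sigma_{2+\gamma,N-1}+\sum_{i+j\le N}\|\cP T^i\Omega^jd\|^\sigma_{2+\gamma,0}\ls\cR.
\end{equation}
Moreover, \eqref{ext1} holds with $\cR$ in place of $M$, and $\cN_0\ls\cR$.
\end{lemma}
\begin{proof}
For $Z=T^i\Omega^j$ we have
\[
\cP Zd=[Z,g^{ab}]E_aE_bd+Z(p^aE_ad+f).
\]
The table lists the products in this expression and in $\Box d$. Each pair gives the exponents of $r$ available for the coefficient and for the factor, by \eqref{H1}, \eqref{H2}, \eqref{high} and the definition of $\cX$.
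\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Coefficient & Factor & Supremum norms & $L^2$ norms\\
\hline
$g^{ab}$, $(a,b)\ne(T,T)$ & $DEd$ & $(1,\ 1+4\gamma)$ & $(1,\ 1+\gamma)$\\
\hline
$g^{TT}$, $p^T$ & $T^2d$, $Td$ & $(\frac32+4\gamma+\delta,\ \frac12-\delta)$ & $(\frac32+\gamma+\delta,\ \frac12-\delta)$\\
\hline
$p^L$, $p^A$ & $Ld$, $Ad$ & $(1+4\gamma+\delta,\ 1-\delta)$ & $(1+\gamma+\delta,\ 1-\delta)$\\
\hline
\end{tabular}
\end{center}
The pairs add up to $2+4\gamma$ in the third column and to $2+\gamma$ in the fourth. Each exponent in the third column is at least the corresponding one in the fourth. Hence \eqref{source1} follows from \eqref{prod} and \eqref{comm}.

Apply \eqref{interp} to $\Box d$, with $j=7$ and $k=N-1$. Then $\vartheta\le1/11$, $s_0=2+4\gamma\ge2.32$ and $s_1-1-\delta\ge1.07$. Since $2.32-1.25/11>11/5$, we get $|\Box d|^\sigma_{11/5,7}\ls\cR$. Lemma \ref{ext} gives \eqref{ext1}, and then \eqref{mass} gives $\cN_0\ls\cR$.
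\end{proof}

\subsection{Higher order energy estimates}

\begin{lemma}\label{energy}
We have $\cN_N\ls\cR$.
\end{lemma}
\begin{proof}
It suffices to show that $\cN_k\ls\cR_k:=\cN_{k-1}+\cR$ for $1\le k\le N$. Let $Z=T^i\Omega^j$ with $i+j=k$. We first note that
\begin{equation}\label{lower}
\|Zd\|^\sigma_{\gamma,0}\ls\cN_{k-1}.
\end{equation}
If $i\ge1$, this follows from $\gamma\le1/2$. If $Z=\Omega$, it holds by the definition of $\cN_0$. If $Z=\Omega^k$ with $k\ge2$, it follows from $Zd=rA\Omega^{k-1}d$.

The function $T^kd$ is admissible. Lemma \ref{mult}, \eqref{source1} and \eqref{lower} give
\[
\|ET^kd\|^\sigma_{1/2,0}+\|DT^kd\|^\sigma_{1+\gamma,0}\ls\cR_k.
\]
For bounded $r$, the weights in \eqref{norms} are comparable to functions of $t$ alone. Thus Lemma \ref{ell} and \eqref{source1} give, for any fixed $R$,
\begin{equation}\label{locN}
\big\|\,\mathbf 1_{\{r\le R\}}|\Gamma^{\le k+1}d|\,\big\|^\sigma_{0,0}\ls\cR_k.
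\end{equation}
Next apply Lemma \ref{mult} to $U=\chi Zd$. The commutator $[\cP,\chi]$ is of first order and supported in a bounded region, so \eqref{locN} controls $[\cP,\chi]Zd$. We obtain
\begin{equation}\label{step}
\|E\Gamma^\alpha d\|^\sigma_{1/2,0}+\|D\Gamma^\alpha d\|^\sigma_{1+\gamma,0}\ls\cR_k
\end{equation}
whenever $|\alpha|=k$ and $\Gamma^\alpha$ contains no factor $L$.

We prove \eqref{step} for the remaining $\alpha$ by induction on the number of factors $L$. Write $\Gamma^\alpha=L\Gamma^\beta$. Then
\[
T\Gamma^\alpha d=L(T\Gamma^\beta d),\qquad A\Gamma^\alpha d=r^{-1}L(\Omega\Gamma^\beta d).
\]
By \eqref{box}, $L^2d=2LTd-r^{-1}A\Omega d-r^{-1}(L-T)d-\Box d$. Applying $\Gamma^\beta$ gives
\[
|L\Gamma^\alpha d|\ls|L(T\Gamma^\beta d)|+r^{-1}|A(\Omega\Gamma^\beta d)|+r^{-1}|\Gamma^{\le k-1}Ed|+|\Gamma^{\le k-1}\Box d|.
\]
The operators $T\Gamma^\beta$ and $\Omega\Gamma^\beta$ have order $k$ and contain one factor $L$ fewer than $\Gamma^\alpha$. The last two terms are controlled by $\cN_{k-1}$ and by \eqref{source1}. This completes the induction.
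\end{proof}

\subsection{The good second derivatives and proof of Proposition \ref{main}}

\begin{lemma}\label{transport}
We have $\cX\ls\cR$.
\end{lemma}
\begin{proof}
By Lemma \ref{source}, the first two terms of $\cX$ are $\ls\cR$. It remains to bound $DEd$. Put
\[
U=Td,\qquad\Psi=L(r^{1/2}U),\qquad\mathcal V=g^{LL}L+2g^{TL}T.
\]
Differentiating \eqref{lin} in time gives
\[
\Box U-\mathcal V(LU)=g^{TT}T^2U+\sum_{A\in\{a,b\}}g^{ab}E_aE_bU+(Tg^{ab})E_aE_bd+T(p^aE_ad+f).
\]
By \eqref{Agood}, the sum on the right is $O(\nu\cX r^{-5/2+\delta}/\sigma)$. The other terms are $O(\cR r^{-2-4\gamma}/\sigma)$, by the third column of the table in Lemma \ref{source}. Since $4\gamma<1/2-\delta$, the whole right side is $O(\cR r^{-2-4\gamma}/\sigma)$. Also,
\[
|\mathcal V\Psi-r^{1/2}\mathcal V(LU)|\ls\nu r^{-3/2}|\Gamma^{\le1}U|.
\]
By \eqref{box}, $\uL\Psi=r^{1/2}\Box U+r^{-3/2}(\Omega^2+\frac14)U$. Since $\sigma|\Gamma^{\le2}U|\ls\cR r^{-1/2+\delta}$, we conclude that
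\begin{equation}\label{trans}
\sigma|(\uL-\mathcal V)\Psi|\ls\cR r^{-3/2-4\gamma}.
\end{equation}

Along an integral curve of $\uL-\mathcal V$, the angle $\theta$ is constant and $dt/dr=-1+O(\nu)$. Followed backward in time, the curve moves outward, stays in $\cD$, and leaves the support of $d$. If it starts at $(t,r)$, it reaches radius $\rho$ at a time $t-s$ with $0\le s\le2(\rho-r)$. So \eqref{s:3} applies, and integrating \eqref{trans} gives $\sigma|\Psi|\ls\cR r^{-1/2-4\gamma}$. Hence
\[
\sigma|LTd|=\sigma\Big|r^{-1/2}\Psi-\frac U{2r}\Big|\ls\cR r^{-1-4\gamma}.
\]
The components of $DEd$ which contain $A$ satisfy the same bound, by \eqref{Agood}. The remaining component $L^2d$ satisfies it by \eqref{box} and \eqref{source1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Lemmas \ref{energy} and \ref{transport} give $\cX+\cN_N\ls K+\nu(\cX+\cN_N)$. For small $\nu$ this implies $\cX+\cN_N+\cR\ls K$. The proposition follows from Lemma \ref{source} and \eqref{high}.
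\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

\subsection{Bootstrap assumption and proof of Theorem \ref{thm1}}

Let $v$ be the smooth solution of \eqref{red} and \eqref{k} on $\cD$. It is admissible. Define
\[
\cA(T_*)=|Ev|_{1/2,2}+|Dv|_{1,2}+|DEv|_{1.4,0}+\|Ev\|_{1/2,101}+\|Dv\|_{0.99,101}+\|DEv\|_{1.1,100}.
\]
This is a continuous function of $T_*$, and it vanishes for $T_*\le0$. We make the bootstrap assumption $\cA(T_*)\le\ve^{1/2}$.

Equation \eqref{red} has the form \eqref{lin}, with $d=v$, $f=k(t,x,0)$ and
\[
g^{ab}=h^{ab}(\theta,Ev)+k^{ab}(t,x,Ev),\qquad p^a=r^{-1}h^a(\theta,Ev)+\int_0^1(\p_{\xi_a}k)(t,x,sEv)\,ds.
\]
Here $\xi_a$ denotes the variable occupied by $E_av$. We check \eqref{H1} and \eqref{H2} with $\gamma=0.1$ and $N=101$. Write $[q]_s=|q|_{s,1}+\|q\|_{s,N}$. By Lemma \ref{moser}, $[qq']_{s+s'}\ls[q]_s[q']_{s'}$, and $[B(\theta,Ev)]_0\ls1$ for every smooth $B$.

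The terms coming from $k^{ab}$ and $k$ are supported in $r\le R_0$. By \eqref{k}, they contribute $O(\ve)$ to all the norms. For the other terms, note that
\[
[Ev]_{1/2}+[V]_{0.99}+|LEv|_{1.4,0}+|LV|_{1.4,0}\ls\cA,
\]
where $V$ is as in \eqref{hTT}. Since $L\theta=0$, Lemma \ref{frame} gives
\[
[h^{ab}]_1+[r^{-1}h^a]_2+[h^{TT}]_{1.98}+|Lh^{ab}|_{1.9,0}+|Lh^{TT}|_{2.39,0}\ls\cA^2.
\]
The exponents required in \eqref{H1} and \eqref{H2} for these five terms are at most $1$, $1.91$, $1.91$, $1.6$ and $2.2$, respectively. So both hypotheses hold with $\nu\ls\ve$.

We apply Proposition \ref{main} with $\sigma=1$. Since $K\ls\ve$, it gives
\begin{equation}\label{final}
\cA(T_*)+|v|_{0,2}\le C\ve.
\end{equation}
For small $\ve$ this improves the bootstrap assumption, so \eqref{final} holds on the whole interval of existence. In particular, $|\p v|$ stays small. By Sobolev embedding, the $C^{20}$ norm of $v$ is bounded on bounded time intervals. Hence $v$ is global.

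The map $\Phi$ is the identity for large $r$. Returning to $u$, the bound \eqref{bounds} follows from \eqref{final} for $t\ge1$ and from the local theory for $t\le1$. \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $v$ and $\tilde v$ be time translates of two global solutions constructed above. Both satisfy \eqref{final}. Suppose that their coefficients $(k^{ab},k)$ and $(\tilde k^{ab},\tilde k)$ agree for $t\ge0$. We claim that $d=v-\tilde v$ satisfies
\begin{equation}\label{diff}
|\Gamma^{\le2}d|+r^{1/2}|Ed|\ls\frac{\ve\ln^2(er)}{\ln(2+t)},\qquad t\ge0.
\end{equation}

Subtracting the two equations gives \eqref{lin}, with the same $g^{ab}$ as for $v$ and with
\[
f=(k^{bc}-\tilde k^{bc})(t,x,E\tilde v)E_bE_c\tilde v+(k-\tilde k)(t,x,E\tilde v).
\]
Put $v_s=\tilde v+sd$. The first order coefficients are
\[
p^a=\int_0^1\Big\{E_bE_c\tilde v\otimes\p_{\xi_a}(h^{bc}+k^{bc})+r^{-1}\p_{\xi_a}(h^b\xi_b)+\p_{\xi_a}k\Big\}\Big|_{\xi=Ev_s}ds.
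\]
We now take $\gamma=0.08$ and $N=100$. The hypotheses on $g^{ab}$ follow from those already checked. For $p^T$, \eqref{H2} requires the exponent $1.83$ in the supremum norm and $1.59$ in the $L^2$ norm. For $p^L$ and $p^A$ it requires $1.33$ and $1.09$.

The terms involving $k^{bc}$ and $k$ are supported in $r\le R_0$ and contribute $O(\ve)$. The term involving $h^b$ has $[\,\cdot\,]_2\ls\ve^2$. It remains to consider $E_bE_c\tilde v\otimes\p_{\xi_a}h^{bc}$.

If $(b,c)\ne(T,T)$, then $[\p_\xi h^{bc}]_{1/2}\ls\ve$ and $\|DE\tilde v\|_{1.1,100}\ls\ve$. By \eqref{interp} with $\vartheta=0.03$, we also have $|DE\tilde v|_{1.36,1}\ls\ve$. So the product has exponent $1.86$ in the supremum norm and $1.6$ in the $L^2$ norm.

If $(b,c)=(T,T)$, then $[T^2\tilde v]_{1/2}\ls\ve$, and \eqref{hTT} gives
\[
[\p_{\xi_T}h^{TT}]_{1.49}+[\p_{\xi_L}h^{TT}]_{0.99}+[\p_{\xi_A}h^{TT}]_{0.99}\ls\ve.
\]
So the product has exponent $1.99$ for $a=T$, and $1.49$ for $a=L,A$. Thus \eqref{H2} holds with $\nu\ls\ve$.

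We apply Proposition \ref{main} with the weight (II) of \eqref{sigma} and arbitrary $T_*$. The source $f$ is supported in $\{t\le0,\ r\le R_0\}$, where $\sigma\ls1$. By \eqref{k} and \eqref{final}, $K\ls\ve$. This proves \eqref{diff}.

For part (i), the reduced coefficients agree for $t\ge t_1+1$. Translating time and using \eqref{diff} gives \eqref{memory} for $t\ge t_1+1$. For $t_1\le t\le t_1+1$, it follows from \eqref{bounds}.

For part (ii), put $v_n(t,x)=v(t+nP,x)$. If $n'>n\ge0$, the coefficients of $v_n$ and $v_{n'}$ agree for $t+nP\ge t_1+1$. In this range, \eqref{diff} gives
\begin{equation}\label{cauchy}
|\Gamma^{\le2}(v_{n'}-v_n)|+r^{1/2}|E(v_{n'}-v_n)|\ls\frac{\ve\ln^2(er)}{\ln(2+t+nP-t_1)}.
\end{equation}
Hence $v_n$ converges in $C^2$ on compact subsets of $\R\times\overline\cK$. The limit $v_\infty$ is $P$-periodic, vanishes on $\p\cK$, and solves \eqref{red} with the periodically extended coefficients. Undoing the change of variables gives $u_\infty$, which inherits \eqref{bounds}. Taking $n=0$ and $n'\to\infty$ in \eqref{cauchy} gives \eqref{memory} with $\tilde u=u_\infty$.

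By part (i), two solutions with the same periodic boundary data have the same limit. Finally, suppose that the data are independent of $t$ for $t\ge t_1$. Then \eqref{diff} shows that $v(t+s,x)-v(t,x)\to0$ as $t\to\infty$, for every $s>0$. So $v_\infty$ is independent of $t$. \qed

\end{document}
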